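\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
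\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Cluster tilting in Grassmannian categories of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
August, Cheung, Faber, Gratz, and Schroll matched the Pl\"ucker coordinates of an infinite Grassmannian with the generically free graded maximal Cohen--Macaulay modules of rank $1$ over $\C[x,y]/(x^k)$. We extend their bijection, and their criterion for compatibility, to all cluster variables. To do so, we determine for every $k$ which maximal sets of compatible Pl\"ucker coordinates give cluster tilting subcategories. Each such set is weakly cluster tilting among generically free modules of all ranks, and it is cluster tilting precisely when two flags, which record its behaviour at $-\infty$ and $+\infty$, coincide. We also classify the cluster tilting subcategories generated by ideals in the category of all graded maximal Cohen--Macaulay modules.
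\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Scott \cite{Scott}, the homogeneous coordinate ring of the Grassmannian $\mathrm{Gr}(k,n)$ is a cluster algebra in the sense of Fomin and Zelevinsky \cite{FZ}. Its most accessible clusters are the maximal sets of compatible Pl\"ucker coordinates, whose combinatorics was worked out by Oh, Postnikov, and Speyer \cite{OPS}. In the categorification by Jensen, King, and Su \cite{JKS}, each of these clusters becomes a cluster tilting object, and mutating it produces a rigid module for every cluster variable.

August, Cheung, Faber, Gratz, and Schroll \cite{ACFGS} carried part of this picture to infinite rank. For $k\geq 2$ they consider the ring
\[
\cA_k=\C[p_I\mid I\subseteq\Z,\ |I|=k]\big/\langle\text{Pl\"ucker relations}\rangle
\]
and the category $\cC=\mathrm{MCM}_\Z R$, where $R=\C[x,y]/(x^k)$ with $\deg x=1$ and $\deg y=-1$. Let $\cC^0\subseteq\cC$ be the subcategory of generically free modules. Their main result is a bijection $L_I\mapsto p_I$ from the rank $1$ modules in $\cC^0$ to the Pl\"ucker coordinates, such that $\Ext^1(L_I,L_J)=0$ exactly when $I$ and $J$ are noncrossing.

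In this paper we go beyond rank $1$. The first task is to find cluster tilting subcategories, and here a phenomenon appears which has no finite counterpart. Let $\cT$ be a maximal noncrossing collection of $k$-subsets of $\Z$. A set $A$ with $|A|<k$ is a \emph{left fountain} of $\cT$ if, for every $N$, some member of $\cT$ consists of $A$ together with integers less than $-N$. \emph{Right fountains} are defined symmetrically. We show in Theorem \ref{T:flags} that the left and right fountains form two flags of the same length,
\[
\emptyset=A_0\subset A_1\subset\dots\subset A_r\qquad\text{and}\qquad\emptyset=B_0\subset B_1\subset\dots\subset B_r,\qquad |A_i|=|B_i|=i,
\]
and we determine which pairs of flags occur. Write $\add\cT$ for $\add\{L_I\mid I\in\cT\}$.

\begin{thma}[Theorem \ref{T:A}]
Let $\cT$ be a maximal noncrossing collection of $k$-subsets of $\Z$.
\begin{enumerate}
\item A module $X\in\cC^0$, of any rank, satisfies $\Ext^1(L_I,X)=0$ for all $I\in\cT$ if and only if $X\in\add\cT$.
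\item The subcategory $\add\cT$ is cluster tilting in $\cC^0$ if and only if $A_i=B_i$ for all $i$.
\end{enumerate}
\end{thma}

In finite rank, the analogue of (1) follows by counting summands. Here no count is available, and completing a finite part of $\cT$ to a finite cluster introduces new modules, which could have extensions with $X$. We show that the completions can be chosen so that the new modules degenerate to the sets $A_i\cup B_j$, and that these sets inherit the vanishing of $\Ext^1$ from the fountains.

Sets of size less than $k$ have a meaning in $\cC$. The shifted graded ideals of $R$ are modules $L_A$ indexed by the subsets $A\subseteq\Z$ with $|A|\leq k$. This lets us treat the whole category.

\begin{thmb}[Theorem \ref{T:B}]
Let $\cS$ be a family of nonempty subsets of $\Z$ of size at most $k$. Then $\add\cS$ is cluster tilting in $\cC$ if and only if $\cS=\cT\cup\{A_1,\dots,A_{k-1}\}$, where $\cT$ is a maximal noncrossing collection and $A_i$ is both a left and a right fountain of $\cT$ of size $i$. Such families exist for every $k$.
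\end{thmb}

At the other extreme is the case $r=0$. It occurs exactly when $\cT$ is \emph{locally finite}, meaning that each integer lies in finitely many members of $\cT$. Mutating such a collection extends both main statements of \cite{ACFGS} from Pl\"ucker coordinates to arbitrary cluster variables.

\begin{thmc}[Theorem \ref{T:C}]
Every locally finite maximal noncrossing collection $\cT$ is the initial cluster of a cluster algebra structure on $\cA_k$. The map $L_I\mapsto p_I$ extends to a bijection $X\mapsto\Psi_X$ from the indecomposable modules reachable from $\add\cT$ to the cluster variables. The two sets and the bijection are independent of $\cT$. Moreover, $\Ext^1(X,Y)=0$ if and only if $\Psi_X$ and $\Psi_Y$ lie in a common cluster.
\end{thmc}

The closest earlier work concerns $k=2$, where every indecomposable module is a shifted ideal. There, Theorem A is the theorem of Holm and J{\o}rgensen \cite{HJ}, who introduced fountains, and Theorem B comes from work of Fisher \cite{Fisher} and of Paquette and Y{\i}ld{\i}r{\i}m \cite{PY}. Both were transferred to $\cC$ in \cite{ACFGS2}. For $k=2$, Theorem C goes back to Grabowski and Gratz \cite{GG}, who proposed the extension to higher $k$, and to J{\o}rgensen and Palu \cite{JP}. For general $k$, cluster structures on infinite Grassmannians have been built from nested finite seeds, see \cite{GG2,GK}.

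For $k\geq3$ the indecomposable modules cannot be listed, so different methods are needed. We stress that Theorems A and B classify the cluster tilting subcategories which are generated by ideals. Theorem C produces others, and we do not classify all of those.

\section{Preliminaries}

\subsection{Grassmannian Cluster Algebras}

Fix $k\geq2$. Intervals are intervals of integers, and a \emph{window} is a finite interval of size at least $k+2$. For $u\notin D$ we abbreviate $D\cup\{u\}$ to $Du$. We write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$. For sets of equal size, $A\preceq B$ means that for every $s$ the $s$-th smallest element of $A$ is at most that of $B$. Two sets of equal size are \emph{adjacent} if they differ in exactly one element.

Two $k$-subsets $I,J$ \emph{cross} if there are four integers which, in increasing order, lie alternately in $I\setminus J$ and $J\setminus I$, starting with either. A \emph{collection} is a set of $k$-subsets of $\Z$. By a \emph{maximal collection} in a window $W$, or in $\Z$, we mean an inclusion-maximal set of pairwise noncrossing $k$-subsets. A maximal collection in $\Z$ contains all intervals of size $k$, and one in $W$ contains all cyclic intervals of size $k$.

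Let $\cA_W\subseteq\cA_k$ be generated by the $p_I$ with $I\subseteq W$. This is the coordinate ring of $\mathrm{Gr}(k,|W|)$. It is a cluster algebra in which every maximal collection $\cU$ in $W$ is a cluster \cite{Scott,OPS}. The frozen variables, given by the cyclic intervals, are not inverted, and we count them among the cluster variables.

Place the elements $i\in W$ in order at the vertices $\pi(i)$ of a regular polygon, and put $\pi(I)=\sum_{i\in I}\pi(i)$. A \emph{clique} of $\cU$ consists either of all members containing a given $(k-1)$-set, or of all members contained in a given $(k+1)$-set.

\begin{theorem}\label{T:tiling}
Let $\cU$ and $\cU'$ be maximal collections in $W$.
\begin{enumerate}
\item \textup{(\cite[Sections 9 and 11]{OPS}, see also \cite[Section 4]{OS})} The convex hulls of the cliques of $\cU$ with at least three members are the tiles of a polygonal subdivision of the convex hull of $\{\pi(I)\mid I\subseteq W,\ |I|=k\}$. Any two adjacent members of $\cU$ span an edge or a diagonal of a tile.
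\item \textup{(\cite{OS})} There is a sequence of mutations from $\cU$ to $\cU'$ which never mutates a member of $\cU\cap\cU'$.
\end{enumerate}
\end{theorem}

The quiver of the seed $\cU$ is formed by the edges of this subdivision, oriented clockwise around one kind of clique and anticlockwise around the other. In particular, the arrows at $I$ are determined by the members adjacent to $I$.

\begin{lemma}\label{L:tile}
Let $Cu$ and $Cw$ be distinct members of a maximal collection $\cU$ in $W$. Let $P\subseteq W$ be the open cyclic interval running upwards from $u$ to $w$. Suppose that $P\neq C$ and that $Cz\notin\cU$ for all $z\in P\setminus C$. Then $Cuw\setminus\{c\}\in\cU$ for some $c\in C\setminus P$.
\end{lemma}

\begin{proof}
Choose a linear function $\lambda$ on the plane which takes the same value at $\pi(u)$ and $\pi(w)$, larger values on $P$, and smaller values on the rest of $W$. Call $I$ \emph{high} if $\lambda\pi(I)>\lambda\pi(Cu)$. Then $Cz$ is high exactly when $z\in P$, and $Cuw\setminus\{c\}$ is high exactly when $c\notin P$. Since $P\neq C$, some $k$-subset of $W$ is high. By Theorem \ref{T:tiling}(1), some tile therefore has $Cu$, $Cw$ and a high set among its vertices. This tile is the clique of $C$ or of $Cuw$, and the hypothesis rules out the former.
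\end{proof}

\subsection{Cluster Tilting Subcategories}

A subcategory $\cS$ of an exact category is \emph{weakly cluster tilting} if
\[
\cS=\{X\mid\Ext^1(\cS,X)=0\}=\{X\mid\Ext^1(X,\cS)=0\}.
\]
It is \emph{cluster tilting} if it is also functorially finite. The categories $\cC$ and $\cC^0$ are Hom-finite, Krull--Schmidt and Frobenius. If $\cS$ is cluster tilting in either, the minimal right $\cS$-approximation of an object $X$ gives an exact sequence
\begin{equation}\label{E:resolution}
0\to S_1\xrightarrow{f}S_0\to X\to0,\qquad S_0,S_1\in\cS,
\end{equation}
with $f$ in the radical. A \emph{mutation} replaces one indecomposable of a cluster tilting subcategory by a different one, so that the result is again cluster tilting. An indecomposable is \emph{reachable} from $\cS$ if it lies in a subcategory obtained from $\cS$ by finitely many mutations.

\subsection{Grassmannian Cluster Categories of Finite Rank}

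For a window $W=[a,b]$, let $\cD_W$ be the completed category of \cite{JKS} for $\mathrm{Gr}(k,|W|)$. Put $t=xy$, and regard the maps $y$ as inclusions. An object of $\cD_W$ is then a chain of finitely generated free $\C[[t]]$-modules
\[
N_a\supseteq N_{a+1}\supseteq\dots\supseteq N_{b+1}=t^kN_a,\qquad tN_i\subseteq N_{i+1},
\]
and morphisms are $\C[[t]]$-linear maps preserving the chains. The rank $1$ object $N^I$ has $N^I_{i+1}=tN^I_i$ for $i\in I$, and $N^I_{i+1}=N^I_i$ otherwise.

\begin{theorem}\label{T:finite}
Let $\cU$ be a maximal collection in $W$.
\begin{enumerate}
\item A basic rigid object of $\cD_W$ is cluster tilting if and only if it has $k(|W|-k)+1$ indecomposable summands. The object $\bigoplus_{I\in\cU}N^I$ is cluster tilting.
\item Each non-projective indecomposable summand $X$ of a cluster tilting object has a unique mutation $X'$, and $\Ext^1(X,X')$ and $\Ext^1(X',X)$ are one-dimensional. There is a bijection $\Psi^W$, independent of $\cU$, from the indecomposables reachable from $\cU$ to the cluster variables of $\cA_W$. It sends $N^I$ to $p_I$ and commutes with mutation. The two monomials of an exchange relation correspond to the middle terms of the two non-split extensions between $X$ and $X'$.
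\item For $I,J\in\cU$, a generator of the $\C[[t]]$-module $\Hom(N^I,N^J)$ is a composite of morphisms $N^K\to N^{K'}$ with $K,K'\in\cU$ adjacent.
\item Reachable indecomposables $X,Y$ satisfy $\Ext^1(X,Y)=0$ if and only if $\Psi^W_X$ and $\Psi^W_Y$ lie in a common cluster.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are from \cite[Sections 4, 5 and 9]{JKS}, which builds on \cite{GLS,BIRS,OPS}. Part (3) is contained in the main theorem of Baur, King, and Marsh \cite{BKM}. Part (4) follows from Fu and Gyoda \cite[Sections 4 and 5]{FG}: their compatibility degree vanishes exactly on pairs in a common cluster, and it is computed by $\dim\Ext^1$.

\section{Grassmannian Categories of Infinite Rank}

In this section, we describe $\cC$ by linear algebra, compute extensions, and compare $\cC^0$ with the categories $\cD_W$.

\subsection{Filtered Modules}

Let $\Lambda=R_0=\C[t]/(t^k)$, where $t=xy$. A finitely generated graded module $M$ lies in $\cC$ exactly when all maps $y\colon M_{i+1}\to M_i$ are injective. We view them as inclusions. An object of $\cC$ is then a finite dimensional $\Lambda$-module $V_M$ with a decreasing filtration $(M_i)$, such that $tM_i\subseteq M_{i+1}$, $M_i=V_M$ for $i\ll0$, and $M_i=0$ for $i\gg0$. Morphisms are filtered $\Lambda$-linear maps, and a sequence is exact if it is exact in each degree. The module $M$ is generically free of rank $n$ exactly when $V_M\cong\Lambda^n$. We put
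\[
d_i(M)=\dim M_i/M_{i+1},\qquad\supp M=\{i\mid d_i(M)\neq0\}.
\]

For $A=\{a_1<\dots<a_m\}$ with $m\leq k$, define $L_A$ by
\[
V_{L_A}=\C[t]/(t^m),\qquad (L_A)_i=t^{|A\cap(-\infty,i)|}\,V_{L_A}.
\]
Its support is $A$. The $L_A$ are precisely the objects $M$ with $V_M$ cyclic, that is, the shifted graded ideals. For $m=k$ they are the rank $1$ modules of \cite{ACFGS}, with the same labelling. We often write $A$ for $L_A$.

A morphism $L_A\to X$ is an element $v\in V_X$ with $t^mv=0$ and $t^{s-1}v\in X_{a_s}$ for all $s$. So for $B=\{b_1<b_2<\cdots\}$ and $0\leq d<|B|$, a unit multiple of $t^d$ defines a morphism $L_A\to L_B$ if and only if
\begin{equation}\label{E:hom}
|A|+d\geq|B|\qquad\text{and}\qquad a_s\leq b_{s+d}\ \text{ for }1\leq s\leq|B|-d.
\end{equation}
Finally, filtering the dual of $V_M$ by the annihilators of the $M_{1-i}$ gives an exact duality on $\cC$. It preserves $\cC^0$ and sends $L_A$ to $L_{-A}$, so it interchanges left and right.

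\subsection{Dimension Formula}

The following extends \cite[Theorem C]{ACFGS} to all ranks. It is modelled on Crawley-Boevey's formula for preprojective algebras \cite{CB}.

\begin{proposition}\label{P:formula}
Let $M,N\in\cC$. If $\supp N<\supp M$, then $\Hom(M,N)=0=\Ext^1(M,N)$. If at least one of $M,N$ is generically free, then
\begin{align*}
\dim\Ext^1(M,N)={}&\dim\Hom(M,N)+\dim\Hom(N,M)\\
&-\tfrac1k\dim V_M\dim V_N-\textstyle\sum_i d_i(M)d_i(N).
\end{align*}
\end{proposition}

\begin{proof}
Let $H=\Hom_\C(V_M,V_N)$, let $F^d=\{f\in H\mid f(M_i)\subseteq N_{i+d}\text{ for all }i\}$, and let $\delta f=tf-ft$. An extension of $M$ by $N$ splits as a filtered vector space. It is therefore given by an action of $t$ on $V_N\oplus V_M$ with off-diagonal entry $g\in F^1$. The relation $t^k=0$ says that $g$ lies in $Z=\{g\in H\mid\sum_i t^igt^{k-1-i}=0\}$, and changing the splitting changes $g$ by an element of $\delta F^0$. Hence
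\[
\Ext^1(M,N)=(F^1\cap Z)/\delta F^0.
\]
If $\supp N<\supp M$ then $F^0=0$, which proves the first claim.

Now let $V_M$ or $V_N$ be free. Since $\Lambda$ is self-injective, $Z/\delta H=\Ext^1_\Lambda(V_M,V_N)=0$. Pair $H$ with $\Hom_\C(V_N,V_M)$ by the trace. The annihilator of $F^1$ is the space of filtered maps, and that of $\delta H$ is $\Hom_\Lambda(V_N,V_M)$, which has dimension $\frac1k\dim V_M\dim V_N$. These annihilators intersect in $\Hom(N,M)$, so
\[
\dim(F^1\cap\delta H)=\dim F^1-\tfrac1k\dim V_M\dim V_N+\dim\Hom(N,M).
\]
The formula follows, since $\dim\delta F^0=\dim F^0-\dim\Hom(M,N)$ and $\dim F^0/F^1=\sum_id_i(M)d_i(N)$.
\end{proof}

When at least one of $M,N$ is generically free, we write $M\perp N$ for $\Ext^1(M,N)=0$, and call $M$ and $N$ \emph{orthogonal}. By the formula, this relation is symmetric.

Define $M^{\geq a}\subseteq M$ by $(M^{\geq a})_i=M_{\max(i,a)}$, and put $M^{\leq b}=M/M^{\geq b+1}$. These functors are exact, and they send $L_A$ to $L_{A\cap[a,\infty)}$ and $L_{A\cap(-\infty,b]}$ respectively.

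\begin{lemma}\label{L:truncation}
Let $M,X\in\cC$.
\begin{enumerate}
\item If $\supp X\subseteq[a,\infty)$, then $\Ext^1(X,M)\cong\Ext^1(X,M^{\geq a})$.
\item If $\supp X\subseteq(-\infty,b]$, then $\Ext^1(M,X)\cong\Ext^1(M^{\leq b},X)$.
\item If $X\in\cC^0$ and $\supp X\subseteq[a,b]$, then $X\perp A$ if and only if $X\perp A\cap[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the long exact sequences and the first claim of Proposition \ref{P:formula}. Part (3) combines them with the symmetry of $\perp$.
\end{proof}

\begin{corollary}\label{C:ideals}
Let $|A|,|B|<k$ and $|I|=k$.
\begin{enumerate}
\item $A\perp I$ if and only if no element of $A\setminus I$ lies between two elements of $I\setminus A$.
\item $\Ext^1(L_A,L_B)=0$ if and only if $B\setminus A<A\setminus B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Enlarge $A$ to a $k$-subset $A^+$ by very large integers, and $B$ to a $k$-subset $B^-$ by very negative ones. By Lemma \ref{L:truncation}, $\Ext^1(L_A,L_I)\cong\Ext^1(L_{A^+},L_I)$ and $\Ext^1(L_A,L_B)\cong\Ext^1(L_{A^+},L_{B^-})$. By \cite[Theorem B]{ACFGS}, these spaces vanish exactly when the two $k$-subsets are noncrossing, which gives the stated conditions.
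\end{proof}

The condition in (1) is the weak separation of Leclerc and Zelevinsky \cite{LZ}. The device of padding sets is used in \cite{OPS}, and Jensen and Su \cite{JS} relate weak separation to extensions over Auslander algebras.

\begin{lemma}\label{L:rhombus}
Let $|D|\leq k-2$, let $a<b$ lie outside $D$, and let $X\in\cC^0$. If $X\perp Da$ and $X\perp Db$, then $X\perp D$ and $X\perp Dab$.
\end{lemma}

\begin{proof}
It suffices to give an exact sequence
\[
0\to L_{Db}\xrightarrow{\binom{1}{t}}L_D\oplus L_{Dab}\xrightarrow{(t,\,-1)}L_{Da}\to0.
\]
Put $d=|D\cap(-\infty,i)|$. The degree $i$ parts of $L_{Db},L_D,L_{Dab},L_{Da}$ are generated by powers of $t$. The exponents are $(d,d,d,d)$ for $i\leq a$, $(d,d,d+1,d+1)$ for $a<i\leq b$, and $(d+1,d,d+2,d+1)$ for $i>b$. In each case both maps are defined, the first is injective, the second is surjective, and the composite is zero. Counting dimensions gives exactness in the middle.
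\end{proof}

\subsection{Comparison with Finite Rank}

For a window $W=[a,b]$, let $\cC_W\subseteq\cC^0$ consist of the modules supported in $W$. Define $G\colon\cD_W\to\cC_W$ by $V_{GN}=N_a/t^kN_a$ and $(GN)_i=N_i/t^kN_a$ for $a\leq i\leq b+1$. This functor is exact, and $GN^I=L_I$.

\begin{proposition}\label{P:window}
The functor $G$ is full, and it induces bijections on isomorphism classes and on $\Ext^1$-spaces.
\end{proposition}

\begin{proof}
Given $M\in\cC_W$, write $V_M=N_a/t^kN_a$ with $N_a$ free. The preimages of the $M_i$ form a chain $N$ with $GN=M$.

A morphism $GN\to GN'$ lifts to a linear map $N_a\to N'_a$. Every lift preserves the chains, because $N'_i\supseteq t^kN'_a$. By Nakayama's lemma a lift of an isomorphism is invertible, and its inverse is again a lift. So $G$ is full and reflects isomorphisms.

Given an extension $0\to GN\to E\to GN'\to0$, choose a $\Lambda$-linear splitting $V_E=(N_a\oplus N'_a)/t^k$. The preimages of the $E_i$ form an extension of $N'$ by $N$ which lifts $E$. Finally, let $g$ be the surjection in an extension in $\cD_W$. If $Gg$ has a section, lift it to $s$. Then $gs$ is an automorphism, so the extension splits.
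\end{proof}

From now on we use $G$ to read Theorem \ref{T:finite} in $\cC_W$.

\section{Fountains}

In this section, we describe how a maximal collection behaves at infinity.

\begin{definition}
A sequence $(I_n)$ of $k$-subsets \emph{converges to $(p,C,q)$} if, for large $n$, the set $I_n$ consists of the fixed set $C$, of $p$ elements tending to $-\infty$, and of $q$ elements tending to $+\infty$. We call $C$ the \emph{core}. A \emph{limit} of a collection $\cT$ is such a triple with $p+q\geq1$ and all $I_n\in\cT$. The core of a limit is a \emph{left fountain} if $q=0$, and a \emph{right fountain} if $p=0$. A limit with $p,q\geq1$ is a \emph{leapfrog}, a term we take from the case $k=2$, cf.\ \cite{GHJ}.
\end{definition}

Every sequence of $k$-subsets has a convergent subsequence. For the rest of this section $\cT$ is a maximal collection in $\Z$, and
\[
\cT^\infty=\{C\subseteq\Z\mid |C|<k\text{ and }C\perp I\text{ for all }I\in\cT\}.
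\]

\begin{theorem}\label{T:flags}
There is an $r\leq k-1$ such that the left and right fountains of $\cT$ form chains $A_0\subset\dots\subset A_r$ and $B_0\subset\dots\subset B_r$, with
\begin{equation}\label{E:flags}
|A_i|=|B_i|=i\qquad\text{and}\qquad A_i\setminus B_j<B_j\setminus A_i\qquad\text{for all }i,j.
\end{equation}
There is a leapfrog if and only if $r<k-1$. In that case $A_r=B_r$, and this set is the core of every leapfrog and contains every member of $\cT^\infty$.

Conversely, any two chains satisfying \eqref{E:flags}, with $A_r=B_r$ if $r<k-1$, arise from some maximal collection.
\end{theorem}

In Section \ref{S:completions} we approximate $\cT$ by finite collections. Section \ref{S:chains} shows that the chains have no gaps, and Section \ref{S:leapfrogs} determines their length.

\subsection{Finite Completions}\label{S:completions}

Let $\cT_n$ consist of the members of $\cT$ contained in $[-n,n]$, and let $W_n=[-n,n+k]$. A \emph{completion} of $\cT_n$ is a maximal collection $\cU_n\supseteq\cT_n$ in $W_n$. For $C\subseteq[-n,n]$ with $|C|\leq k$, put
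\[
C^{(n)}=C\cup[n+1,\,n+k-|C|].
\]
If $C\in\cT\cup\cT^\infty$, then $C^{(n)}$ crosses no member of $\cT_n$, by Lemma \ref{L:truncation}(3).

\begin{lemma}\label{L:limit}
Let $(J_n)$ converge with core $C$, where $n$ runs through an infinite set of positive integers.
\begin{enumerate}
\item Let $X\in\cC^0$. For large $n$, we have $X\perp J_n$ if and only if $X\perp C$.
\item If each $J_n$ lies in $\cT$ or in a completion of $\cT_n$, then $C\in\cT\cup\cT^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{L:truncation}(3) to an interval containing $C$ and $\supp X$. In (2), each $I\in\cT$ is orthogonal to $J_n$ for large $n$, and hence to $C$. If $|C|=k$, then $C\in\cT$ by maximality.
\end{proof}

\begin{lemma}\label{L:path}
If $I\preceq J$ lie in $\cT$, then there is a path $I=K_0\preceq K_1\preceq\dots\preceq K_m=J$ in $\cT$ whose consecutive terms are adjacent.
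\end{lemma}

\begin{proof}
There are finitely many $K$ with $I\preceq K\preceq J$. Take $n$ so large that each of them either lies in $\cT_n$ or crosses a member of $\cT_n$, and choose a completion $\cU_n$. By \eqref{E:hom}, the element $1$ defines a morphism $L_I\to L_J$. Since $G$ is full, it sends the generator in Theorem \ref{T:finite}(3) to a unit of $\Lambda$. So it sends each factor of that generator to a unit. By \eqref{E:hom}, we get a path of the required form in $\cU_n$. It lies in $\cT$ by the choice of $n$.
\end{proof}

\subsection{The Two Chains}\label{S:chains}

\begin{lemma}\label{L:order}
Let $(p,A,q)$ be a limit of $\cT$, and let $C\in\cT^\infty$. If $p\geq1$, then $A\setminus C<C\setminus A$. If $q\geq1$, then $C\setminus A<A\setminus C$. If $p,q\geq1$, then $C\subseteq A$.
\end{lemma}

\begin{proof}
Let $I_n\in\cT$ converge to $(p,A,q)$. If any of the claims failed, then for large $n$ an element of $C\setminus I_n$ would lie between two elements of $I_n\setminus C$. This contradicts Corollary \ref{C:ideals}(1).
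\end{proof}

All cores of limits lie in $\cT^\infty$. Hence the cores of limits with $p\geq1$ are totally ordered by inclusion, as are those with $q\geq1$, and all leapfrogs have the same core. In particular, there are finitely many cores.

\begin{lemma}\label{L:saturation}
If $A$ is a left fountain, then there are left fountains of all sizes less than $|A|$. The core of a leapfrog is a left fountain. The same holds for right fountains.
\end{lemma}

\begin{proof}
Fix a window $W=[a,b]$ containing all cores. Let $I_n\in\cT$ converge to $(p,A,q)$ with $p\geq1$. Let $P_n\in\cT$ be the interval of size $k$ starting at $\min I_n$. Then $P_n\preceq I_n$, and we choose a path from $P_n$ to $I_n$ as in Lemma \ref{L:path}. All its terms have minimum $\min I_n$. So if we pick a term $J_n$ of each path, a subsequence converges to a limit $(p',A',q')$ with $p'\geq1$, and $A'=J_n\cap W$ for large $n$ in this subsequence.

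Suppose that $q=0$. Then $q'=0$, since $J_n\preceq I_n$. For large $n$, the number of elements in $W$ goes from $0$ to $|A|$ along the path, changing by at most one at each step. So we can arrange for $A'$ to have any size between $0$ and $|A|$.

Suppose that $q\geq1$. Let $J'_n$ be the first term with maximum greater than $b$, and let $J_n$ be its predecessor. Pass to a subsequence along which both converge. Then $(J'_n)$ converges to a leapfrog, whose core must be $A$. The only element of $J'_n\setminus J_n$ exceeds $b$, so $A\subseteq J_n$. Thus $(J_n)$ yields a left fountain containing $A$. It equals $A$ by Lemma \ref{L:order}.
\end{proof}

\subsection{Existence of Leapfrogs}\label{S:leapfrogs}

Let $\Gamma_j$ be the graph whose vertices are the $j$-element sets in $\cT^\infty$, with edges between adjacent sets.

\begin{lemma}\label{L:components}
Every connected component of $\Gamma_{k-1}$ is finite.
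\end{lemma}

\begin{proof}
We first show by induction that the components of $\Gamma_j$ have diameter at most $j$. This is clear for $j=0$. Let $C_0,\dots,C_m$ be a path in $\Gamma_j$ with $m\geq1$. By Lemma \ref{L:rhombus}, the sets $C_{s-1}\cap C_s$ are vertices of $\Gamma_{j-1}$, and consecutive ones are equal or adjacent. So there is a path $D_0,\dots,D_l$ in $\Gamma_{j-1}$ with $D_0\subset C_0$, $D_l\subset C_m$ and $l\leq j-1$. By Lemma \ref{L:rhombus} again, the sets
\[
C_0,\ D_0\cup D_1,\ \dots,\ D_{l-1}\cup D_l,\ C_m
\]
are vertices of $\Gamma_j$, and consecutive ones are equal or adjacent. This completes the induction.

It remains to bound the valencies in $\Gamma_{k-1}$. Suppose that $Da,Db,Dc$ are vertices with $a<b<c$. By Lemma \ref{L:rhombus} and maximality, $Dac\in\cT$. By Corollary \ref{C:ideals}(1), this contradicts $Db\in\cT^\infty$. So each $(k-2)$-set lies in at most two vertices, and each vertex has at most $k-1$ neighbours.
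\end{proof}

\begin{lemma}\label{L:leapfrog}
If $\cT$ has no right fountain of size $k-1$, then it has a leapfrog.
\end{lemma}

\begin{proof}
Fix $a\in\Z$. Call a $(k-1)$-set $C\subseteq[a,\infty)$ \emph{exposed} if
\begin{enumerate}
\item[(i)] $Cu\in\cT$ for some $u\geq a$, and
\item[(ii)] $C\in\cT^\infty$, or $Cw\in\cT$ for some $w<a$.
\end{enumerate}
The set $[a,a+k-2]$ is exposed. We claim that every exposed set $C$ is adjacent to an exposed set with a larger sum.

As $C$ is not a right fountain, there is a largest $u$ with $Cu\in\cT$, and $u\geq a$. For large $n$ choose a completion $\cU_n$, containing $C^{(n)}$ if $C\in\cT^\infty$. Let $w_n$ be the first element after $u$, in the cyclic order on $W_n$, with $Cw_n\in\cU_n$. By (ii), we have $w_n>u$ or $w_n<a$. Pass to a subsequence along which $w_n$ is constant or tends to $\pm\infty$. If it is constant, then $Cw_n\in\cT$ by Lemma \ref{L:limit}, and so $w_n<a$.

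In every case, for large $n$ the open cyclic interval from $u$ to $w_n$ has more than $k$ elements, and it contains all elements of $C$ greater than $u$. Lemma \ref{L:tile} gives $c\in C$ with $c<u$, such that $C'=Cu\setminus\{c\}$ satisfies $C'w_n\in\cU_n$. On a further subsequence, $c$ is constant. Now $C'$ satisfies (i) because $C'c=Cu$. It satisfies (ii) by Lemma \ref{L:limit}(2), applied to the sets $C'w_n$. This proves the claim.

We obtain an infinite path of distinct exposed sets. By Lemma \ref{L:components}, infinitely many of them lie outside $\cT^\infty$. By (ii), $\cT$ therefore has members with minimum less than $a$ and arbitrarily large maximum. Since $a$ was arbitrary, $\cT$ has a leapfrog.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flags}]
The intervals in $\cT$ show that $\emptyset$ is a left and a right fountain. By Lemmas \ref{L:order} and \ref{L:saturation}, the fountains on each side form a chain without gaps, and the inequality in \eqref{E:flags} holds. If there is a leapfrog, the same lemmas show that its core is the top of both chains and contains all members of $\cT^\infty$. This core has at most $k-2$ elements. If there is no leapfrog, both chains reach size $k-1$, by Lemma \ref{L:leapfrog} and its mirror image.

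For the converse, choose $k$-subsets one after another, of the forms $P\cup A_i$ and $B_j\cup Q$, and also $P\cup A_r\cup Q$ if $r<k-1$. Here $P$ and $Q$ are nonempty with $P<0<Q$, and they lie to the left and to the right, respectively, of $A_r\cup B_r$ and of all sets chosen before. Use each form, for each $i$ and $j$, infinitely often. For any two of these sets $I,J$, read the symmetric difference in increasing order. By \eqref{E:flags}, it switches between $I$ and $J$ at most twice, so $I$ and $J$ are noncrossing. By the first part, any maximal collection containing all the chosen sets has exactly the prescribed fountains.
\end{proof}

An integer lies in infinitely many members of $\cT$ exactly when it lies in the core of a limit. So $\cT$ is locally finite if and only if $r=0$.

\section{Cluster Tilting}

In this section, we prove Theorems A and B, keeping the notation of Theorem \ref{T:flags}.

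\begin{theorem}\label{T:A}
For every maximal collection $\cT$ in $\Z$, the subcategory $\add\cT$ is weakly cluster tilting in $\cC^0$. It is cluster tilting in $\cC^0$ if and only if $A_i=B_i$ for all $i$.
\end{theorem}

\subsection{Modules Orthogonal to a Maximal Collection}

Put $U_{ij}=A_i\cup B_j$ for $0\leq i,j\leq r$, and let $\mathcal{H}$ be the set of those $U_{ij}$ with at most $k$ elements.

\begin{lemma}\label{L:unions}
If $X\in\cC^0$ is orthogonal to $\cT$, then it is orthogonal to $\mathcal{H}$. For large $n$, there is a completion $\cU_n$ containing $U^{(n)}$ for all $U\in\mathcal{H}$.
\end{lemma}

\begin{proof}
We show that $X\perp U_{ij}$ for $U_{ij}\in\mathcal{H}$ by induction on $i+j$. If $i=0$ or $j=0$, then $U_{ij}$ is a fountain, and Lemma \ref{L:limit}(1) applies. Otherwise $U_{ij}$ is the union of $U_{i,j-1}$ and $U_{i-1,j}$, each of which adds at most one element to $U_{i-1,j-1}$. So either $U_{ij}$ equals one of them, or Lemma \ref{L:rhombus} applies.

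Taking $X\in\cT$ shows that $\mathcal{H}\subseteq\cT\cup\cT^\infty$. Hence no $U^{(n)}$ crosses a member of $\cT_n$. Now let $U=U_{ij}$ and $U'=U_{i'j'}$ lie in $\mathcal{H}$. If they are not nested, we may assume $i>i'$ and $j<j'$. Then
\[
U\setminus U'\subseteq A_i\setminus B_{j'}<B_{j'}\setminus A_i\supseteq U'\setminus U.
\]
The two sets added in forming $U^{(n)}$ and $U'^{(n)}$ are nested. So in either case the symmetric difference switches at most twice, and $U^{(n)}$ and $U'^{(n)}$ are noncrossing.
\end{proof}

\begin{lemma}\label{L:cores}
Let $\cU_n$ be as in Lemma \ref{L:unions}. If sets $J_n\in\cU_n$ converge with core $C$ along a subsequence, then $C\in\cT\cup\mathcal{H}$.
\end{lemma}

\begin{proof}
Suppose not. Then $C\in\cT^\infty$ by Lemma \ref{L:limit}, so $|C|\leq r$ by Theorem \ref{T:flags}. Choose $i$ and $j$ maximal with $A_i\subseteq C$ and $B_j\subseteq C$. Since $U_{ij}\subsetneq C$, we have $i,j<r$. Write $A_{i+1}=A_ia$ and $B_{j+1}=B_jb$. Then $a,b\notin C$, and Lemma \ref{L:order} gives
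\begin{equation}\label{E:between}
a<c<b\qquad\text{for all }c\in C\setminus U_{ij}.
\end{equation}
In particular $a\neq b$, and $|U_{i+1,j+1}|=|U_{ij}|+2\leq|C|+1$.

We also have $|U_{rr}|\geq|C|+1$. Otherwise $A_r=B_r$ has size $|C|$, and it is nested with $C$ by Lemma \ref{L:order}, so that $C=A_r\in\mathcal{H}$.

Raising the indices one at a time, we find $U\in\mathcal{H}$ with $U\supseteq U_{i+1,j+1}$ and $|U|=|C|+1$. As $a,b\in U\setminus C$, there is some $c\in C\setminus U$, and $a<c<b$ by \eqref{E:between}. For large $n$ we have $a,b\in U^{(n)}\setminus J_n$ and $c\in J_n\setminus U^{(n)}$. Moreover, the $k-|C|$ elements of $J_n\setminus C$ then lie outside $U\cup[a,b]$, while $U^{(n)}\setminus U$ has only $k-|C|-1$ elements. So $J_n\setminus U^{(n)}$ has an element outside $[a,b]$. Thus $J_n$ crosses $U^{(n)}$, although both lie in $\cU_n$.
\end{proof}

\begin{proposition}\label{P:weak}
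If $X\in\cC^0$ is orthogonal to $\cT$, then $X\in\add\cT$.
\end{proposition}

\begin{proof}
Take $\cU_n$ as in Lemma \ref{L:unions}. Suppose that for infinitely many $n$ some $J_n\in\cU_n$ is not orthogonal to $X$. Pass to a convergent subsequence, with core $C$. By Lemma \ref{L:limit}(1), $C$ is not orthogonal to $X$. This contradicts Lemmas \ref{L:unions} and \ref{L:cores}.

So for large $n$, the module $X$ lies in $\cC_{W_n}$ and is orthogonal to $\cU_n$. By Theorem \ref{T:finite}(1) and Proposition \ref{P:window}, it is a direct sum of modules $L_J$ with $|J|=k$. Each such $J$ is orthogonal to $\cT$, and so lies in $\cT$.
\end{proof}

\subsection{Functorial Finiteness}

The next criterion does not require the collection to be noncrossing. For $k=2$ it is due to Ng \cite{Ng}.

\begin{proposition}\label{P:approximations}
Let $\cT$ be any collection. Then $\add\cT$ is contravariantly finite in $\cC^0$ if and only if the core of every limit $(p,C,q)$ with $q<k$ is a left fountain.
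\end{proposition}

\begin{proof}
We use two observations about a sequence $(I_n)$ converging to $(p,C,q)$. Both follow from the description of morphisms leading to \eqref{E:hom}.
\begin{enumerate}
\item[(a)] For fixed $X\in\cC$ and large $n$, every morphism $v\colon L_{I_n}\to X$ satisfies $t^{k-q}v=0$.
\item[(b)] If $J=P\cup C$ is a $k$-subset with $P<C$, then $t^q$ defines a morphism $L_{I_n}\to L_J$ for large $n$.
\end{enumerate}

Assume the condition on limits, and suppose that $X\in\cC^0$ has no right approximation. The sets $\cT_n$ are finite and $\cC$ is Hom-finite. So for each $n$ there are $I_n\in\cT$ and $v_n\colon L_{I_n}\to X$, such that $v_n$ does not factor through $\add\cT_n$. Then $I_n\notin\cT_n$, and we may assume that $(I_n)$ converges to a limit $(p,C,q)$.

Since $V_X$ is free, (a) gives $v_n=t^qw_n$ for large $n$. As $v_n\neq0$, we have $q<k$, so $C$ is a left fountain. Choose $J=P\cup C\in\cT$ with $P<C\cup\supp X$. Then $w_n$ defines a morphism $L_J\to X$. Indeed, the conditions imposed by $P$ are vacuous, and those imposed by $C$ hold because $v_n$ is a morphism. By (b), $v_n$ factors through $L_J$ for all large $n$, which is a contradiction.

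Conversely, let $\add\cT$ be contravariantly finite, and let $I_n\in\cT$ converge to a limit $(p,C,q)$ with $q<k$. Take any $J=P\cup C$ as in (b), and a right approximation $(g_K)\colon\bigoplus L_K\to L_J$. For large $n$ we can write $t^q=\sum g_Kf_K$ in $\Lambda$, with $f_K\colon L_{I_n}\to L_K$. By (a), each $f_K$ lies in $t^q\Lambda$. Since $q<k$, there is a $K$ for which $g_K$ is a unit and $f_K$ is a unit multiple of $t^q$.

By \eqref{E:hom}, we have $K\preceq J$, and the set $C'$ of the $|C|$ largest elements of $K$ satisfies $C\preceq C'$. Hence $K=P'\cup C$ with $P'\preceq P$. As $P$ can be taken arbitrarily far to the left, $C$ is a left fountain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
The subcategory $\add\cT$ is rigid, so it is weakly cluster tilting by Proposition \ref{P:weak} and the symmetry of $\perp$. The empty set is a fountain on both sides. So by Proposition \ref{P:approximations} and its dual, $\add\cT$ is functorially finite exactly when the core of every limit is both a left and a right fountain. By Theorem \ref{T:flags}, these cores are the $A_i$ and the $B_i$.
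\end{proof}

\begin{example}
Let $k=3$. By Theorem \ref{T:flags}, there is a maximal collection whose nonempty left fountains are $\{1\}\subset\{1,2\}$ and whose nonempty right fountains are $\{2\}\subset\{1,2\}$. The same integers occur in fountains on the two sides, which for $k=2$ would be enough for cluster tilting. Here the flags differ, so the collection is only weakly cluster tilting.
\end{example}

\subsection{The Category of All Maximal Cohen--Macaulay Modules}

\begin{theorem}\label{T:B}
Let $\cS$ be a family of nonempty subsets of $\Z$ of size at most $k$. Then $\add\cS$ is cluster tilting in $\cC$ if and only if $\cS=\cT\cup\{A_1,\dots,A_{k-1}\}$, for a maximal collection $\cT$ with $r=k-1$ and $A_i=B_i$ for all $i$.
\end{theorem}

Such collections exist for every $k$, by Theorem \ref{T:flags}.

\begin{proof}
Let $\cS$ have the stated form. The $A_i$ are nested and lie in $\cT^\infty$, so $\cS$ is rigid by Corollary \ref{C:ideals}(2). To see that it is weakly cluster tilting, it suffices to show that every $X\in\cC$ orthogonal to $\cT$ lies in $\add\cS$.

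Let $\supp X\subseteq[a,\infty)$, and embed $V_X$ in a finitely generated free $\Lambda$-module $V$. Set $Y_i=X_i$ for $i\geq a$, and $Y_{a-j}=\{v\in V\mid t^jv\in V_X\}$ for $j>0$. This defines $Y\in\cC^0$ with $Y^{\geq a}=X$. By Theorem \ref{T:A}, $Y$ has a resolution \eqref{E:resolution} with $S_0,S_1\in\add\cT$. Truncating it gives
\[
0\to S_1^{\geq a}\to S_0^{\geq a}\to X\to0.
\]
This sequence splits, since $\Ext^1(X,S_1^{\geq a})\cong\Ext^1(X,S_1)=0$ by Lemma \ref{L:truncation}(1). So $X$ is a direct sum of modules $L_C$, each with $C\in\cT\cup\cT^\infty$. If $C\in\cT^\infty$, then $C$ is nested with $A_{|C|}=B_{|C|}$ by Lemma \ref{L:order}, and hence equal to it. Thus $X\in\add\cS$.

Next, suppose that $X\in\cC$ has no right approximation. As in the proof of Proposition \ref{P:approximations}, we find $I_n\in\cT$ converging to a limit $(p,C,q)$, and morphisms $v_n\colon L_{I_n}\to X$ which do not factor through $\add(\cT_n\cup\{A_1,\dots,A_{k-1}\})$. There is no leapfrog, so $q=0$ or $p=0$. If $q=0$, the factorisation through $L_J$ in that proof works with $w_n=v_n$, and does not need $V_X$ to be free. If $p=0$, then $t^{|C|}v_n=0$ for large $n$ by (a), so $v_n$ factors through $1\colon L_{I_n}\to L_C$, where $C=A_{|C|}$. Both cases are contradictions. Left approximations exist by duality.

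Conversely, let $\add\cS$ be cluster tilting. Write $\cS=\cT\sqcup\cF$, where $\cT$ consists of the $k$-subsets. By Corollary \ref{C:ideals}(2), $\cF$ is a chain, so it has at most one member of each size.

We first show that $\cT$ is maximal. Let $J$ be a $k$-subset orthogonal to $\cT$, and take the resolution \eqref{E:resolution} of $L_J$. Since $V_{L_J}$ is free, $f$ is a split monomorphism of $\Lambda$-modules. Suppose that $S_1$ has a summand $L_A$ with $A\in\cF$. Then some component $L_A\to L_D$ of $f$ is an isomorphism of $\Lambda$-modules. So $|D|=|A|$, whence $D=A$, and this component is an automorphism of $L_A$. This is impossible, as $f$ is in the radical. Therefore $S_1\in\add\cT$, the sequence splits, and $J\in\cT$.

Now let $I_n\in\cT$ converge to $(p,C,q)$ with $1\leq q<k$, and let $J_n$ consist of the $k-q$ smallest elements of $I_n$. Fix a large $m$ and a right approximation $\bigoplus L_D\to L_{J_m}$. For $n\gg m$, the element $1$ defines a morphism $L_{I_n}\to L_{J_m}$. It factors through the approximation, so for some summand $L_D$ there are morphisms $L_{I_n}\to L_D\to L_{J_m}$ both given by units. The first forces $|D|\leq k-q$ by (a), and the second forces $|D|\geq k-q$.

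So $D$ is the unique member of $\cF$ of size $k-q$, and it does not depend on $m$. By \eqref{E:hom}, $J_n\preceq D\preceq J_m$. Letting $m$ grow, we conclude that $p=0$ and $D=C$. Thus $\cT$ has no leapfrog, and its nonempty right fountains lie in $\cF$. By duality, so do its nonempty left fountains. Theorem \ref{T:flags} now gives $r=k-1$, $A_i=B_i$ and $\cF=\{A_1,\dots,A_{k-1}\}$.
\end{proof}

\section{Bijection with Cluster Variables}

In this section, $\cT$ is a locally finite maximal collection in $\Z$, and we fix completions $\cU_n$. By Theorem \ref{T:A}, $\add\cT$ is cluster tilting in $\cC^0$. We construct its seed, compare different windows, and then prove Theorem C.

\subsection{The Initial Seed}

For a window $W$, let $\cT^W$ be the finite set of members of $\cT$ which meet $W$.

\begin{lemma}\label{L:stabilise}
For large $n$, the members of $\cU_n$ which meet $W$ are exactly those of $\cT^W$.
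\end{lemma}

\begin{proof}
Clearly $\cT^W\subseteq\cU_n$ for large $n$. Since $r=0<k-1$, Theorem \ref{T:flags} gives $\cT^\infty=\{\emptyset\}$. Suppose that for infinitely many $n$ some $J_n\in\cU_n\setminus\cT$ meets $W$. A subsequence converges with nonempty core, which lies in $\cT$ by Lemma \ref{L:limit}(2). Then $J_n$ equals this core for large $n$ in the subsequence, a contradiction.
\end{proof}

As $k\geq2$, every set adjacent to $I$ meets $I$. So for $I\in\cT$, the arrows at $I$ in the quiver of $\cU_n$ are independent of $n$ once $n$ is large. We obtain a quiver on $\cT$ in which each vertex has finite valency. Freezing the intervals, and attaching $p_I$ to the vertex $I$, gives a seed $\Sigma_\cT$ in $\cA_k$.

\subsection{Enlarging the Window}

\begin{lemma}\label{L:enlarge}
Let $\cV\subseteq\cV'$ be maximal collections in windows $W\subseteq W'$. Adjoining $\cV'\setminus\cV$ turns any sequence of mutations of $\cV$ in $\cC_W$ into a sequence of mutations of $\cV'$ in $\cC_{W'}$. Moreover, $\Psi^{W'}$ extends $\Psi^W$.
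\end{lemma}

\begin{proof}
We claim that each $J\in\cV'\setminus\cV$ is orthogonal to $\cC_W$. By maximality of $\cV$, the set $C=J\cap W$ has fewer than $k$ elements. Let $u$ and $u'$ be the least and greatest elements of $W\setminus C$, and suppose that some $c\in C$ lies between them. Then at least $|W|-k$ integers lie strictly between $u$ and $u'$. Among them choose an interval $Q\ni c$ of size $|W|-k$. The cyclic interval $W\setminus Q$ lies in $\cV$ and crosses $J$, which is impossible.

So no such $c$ exists. By Corollary \ref{C:ideals}(1) and Lemma \ref{L:truncation}(3), $J\perp I$ for every $k$-subset $I\subseteq W$. Every $X\in\cC_W$ is an iterated extension of such $L_I$, as one sees by choosing a complete flag of free submodules of $V_X$ and taking induced filtrations. This proves the claim.

Adjoining $\cV'\setminus\cV$ to a cluster tilting object of $\cC_W$ thus gives a rigid object of $\cC_{W'}$, which is cluster tilting by Theorem \ref{T:finite}(1). This proves the first statement. The non-split extensions in Theorem \ref{T:finite}(2) are the same in both windows, and hence so are the exchange relations. The second statement follows by induction on the number of mutations.
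\end{proof}

Let $\mathcal{R}$ be the set of indecomposables which are reachable in some $\cC_W$. By the lemma, the maps $\Psi^W$ combine to a bijection $\Psi$ from $\mathcal{R}$ to the union of the sets of cluster variables of the $\cA_W$. Neither $\mathcal{R}$ nor $\Psi$ depends on $\cT$.

\subsection{Reduction to Finite Rank}

\begin{theorem}\label{T:C}
The cluster algebra of $\Sigma_\cT$ is $\cA_k$. The indecomposables reachable from $\add\cT$ are those in $\mathcal{R}$, and $\Psi$ is a bijection from them to the cluster variables of $\Sigma_\cT$. It commutes with mutation and sends $L_I$ to $p_I$. For $X,Y\in\mathcal{R}$, we have $\Ext^1(X,Y)=0$ if and only if $\Psi_X$ and $\Psi_Y$ lie in a common cluster.
\end{theorem}

\begin{proof}
\emph{Step 1: mutations of $\cT$ take place in finite rank.}
Let $\cM$ be a finite set of non-frozen vertices, and let $\cN$ consist of these vertices and their neighbours in the quiver. Choose a window $W$ containing all members of $\cN$. Choose $n_0$ so that $W\subseteq[-n_0,n_0]$ and the conclusion of Lemma \ref{L:stabilise} holds for $W$ and all $n\geq n_0$. Note that $n_0$ depends only on $\cM$.

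Let $\mu$ be any finite sequence of mutations at vertices in $\cM$, and let $n\geq n_0$. The exchange relations along $\mu$ depend only on the arrows at $\cM$. So $\mu$ produces the same cluster variables from $\Sigma_\cT$ as from $\cU_n$. Throughout, the neighbours of vertices in $\cM$ stay in $\cN$. By Theorem \ref{T:finite}(2) and induction, all new modules in $\mu(\cU_n)$ therefore lie in $\cC_W$. Write
\[
\mu(\cU_n)=\cX_n\sqcup(\cU_n\setminus\cT^W).
\]
A $k$-subset disjoint from $W$ is orthogonal to $\cC_W$, by Lemma \ref{L:truncation}(3). So for every $m\geq n_0$, the set $\cX_n\sqcup(\cU_m\setminus\cT^W)$ is rigid, and it is cluster tilting in $\cC_{W_m}$ by Theorem \ref{T:finite}(1). By uniqueness of mutation and induction on the length of $\mu$, the set $\cX=\cX_n$ is independent of $n$.

Put $\mu(\cT)=\cX\sqcup(\cT\setminus\cT^W)$. This set is rigid. The collection $\cT\setminus\cT^W$ has the same limits as $\cT$, so its additive closure is functorially finite by Proposition \ref{P:approximations} and its dual. Since $\cX$ is finite, the same holds for $\add\mu(\cT)$.

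Let $Y\in\cC^0$. By Lemma \ref{L:stabilise}, for large $n$ the members of $\cU_n\setminus\cT$ avoid a window containing $\supp Y$. They are therefore orthogonal to $Y$, and are not summands of $Y$. So if $Y$ is orthogonal to $\mu(\cT)$, then $Y\in\add\mu(\cU_n)$, and hence $Y\in\add\mu(\cT)$. Thus $\add\mu(\cT)$ is cluster tilting.

For the same reason, if $Y$ replaces $X$ in a mutation of $\add\mu(\cT)$, then it replaces $X$ in $\mu(\cU_n)$ for large $n$, and so it is unique. The intervals are projective and cannot be replaced. Consequently, the subcategories obtained from $\add\cT$ by mutation are exactly the $\add\mu(\cT)$. Their indecomposables lie in $\mathcal{R}$, and $\Psi$ maps $\mu(\cT)$ onto the cluster of $\mu(\Sigma_\cT)$.

\emph{Step 2: every finite cluster is reached.}
Let $\cV$ be a maximal collection in an arbitrary window $W'$. Apply Step 1 with $\cM$ the set of non-frozen members of $\cT^{W'}$. Take $n\geq n_0$ so large that $W'\subseteq W_n$ and Lemma \ref{L:stabilise} also applies to $W'$. The members of $\cU_n\setminus\cT^{W'}$ avoid $W'$, so they cross no member of $\cV$. Extend $\cV\cup(\cU_n\setminus\cT^{W'})$ to a maximal collection $\cV'$ in $W_n$.

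By Theorem \ref{T:tiling}(2), $\cV'$ is obtained from $\cU_n$ by mutations at vertices in $\cM$. By Lemma \ref{L:enlarge}, any sequence of mutations of $\cV$ in $\cC_{W'}$ is realised by further mutations at vertices in $\cM$. Hence every cluster tilting object of $\cC_{W'}$ obtained from $\cV$ by mutation is contained in some $\add\mu(\cT)$.

\emph{Step 3: conclusion.}
By Steps 1 and 2, the reachable indecomposables are those in $\mathcal{R}$, and the cluster variables of $\Sigma_\cT$ are the elements of $\Psi(\mathcal{R})$. These lie in $\cA_k$ and include all $p_I$, so they generate $\cA_k$.

If $\Psi_X$ and $\Psi_Y$ lie in a common cluster, then $X$ and $Y$ lie in some $\mu(\cT)$, so $\Ext^1(X,Y)=0$. Conversely, let $\Ext^1(X,Y)=0$, and choose a window in which both modules are reachable. By Theorem \ref{T:finite}(4), $\Psi_X$ and $\Psi_Y$ lie in a common cluster for that window. By Step 2, it is contained in a cluster obtained from $\Sigma_\cT$.
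\end{proof}

\begin{remark}
Local finiteness cannot be dropped. Suppose that a maximal collection has a fountain $\{c\}$, and take a $k$-subset $J$ with $c\pm1\in J$ and $c\notin J$. By Corollary \ref{C:ideals}(1) and Lemma \ref{L:limit}(1), $J$ crosses infinitely many members of the collection. So no finite sequence of mutations reaches $L_J$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACFGS} J.~August, M.-W.~Cheung, E.~Faber, S.~Gratz, and S.~Schroll, \emph{Categories for Grassmannian cluster algebras of infinite rank}, Int. Math. Res. Not. IMRN (2024), no.~2, 1166--1210.

\bibitem{ACFGS2} J.~August, M.-W.~Cheung, E.~Faber, S.~Gratz, and S.~Schroll, \emph{Cluster structures for the $A_\infty$ singularity}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 2121--2149.

\bibitem{BKM} K.~Baur, A.~King, and B.~R.~Marsh, \emph{Dimer models and cluster categories of Grassmannians}, Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 213--260.

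\bibitem{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten, and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. \textbf{145} (2009), 1035--1079.

\bibitem{CB} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem{Fisher} T.~A.~Fisher, \emph{On the enlargement by Pr\"ufer objects of the cluster category of type $A_\infty$}, preprint.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{FG} C.~Fu and Y.~Gyoda, \emph{Compatibility degree of cluster complexes}, Ann. Inst. Fourier \textbf{74} (2024); arXiv:1911.07193.

\bibitem{GLS} C.~Gei{\ss}, B.~Leclerc, and J.~Schr\"oer, \emph{Partial flag varieties and preprojective algebras}, Ann. Inst. Fourier \textbf{58} (2008), 825--876.

\bibitem{GG} J.~E.~Grabowski and S.~Gratz, \emph{Cluster algebras of infinite rank}, with an appendix by M.~Groechenig, J. Lond. Math. Soc. (2) \textbf{89} (2014), 337--363.

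\bibitem{GG2} J.~E.~Grabowski and S.~Gratz, \emph{Graded quantum cluster algebras of infinite rank as colimits}, J. Pure Appl. Algebra \textbf{222} (2018).

\bibitem{GHJ} S.~Gratz, T.~Holm, and P.~J{\o}rgensen, \emph{Cluster tilting subcategories and torsion pairs in Igusa--Todorov cluster categories of Dynkin type $A_\infty$}, Math. Z. \textbf{292} (2019); arXiv:1711.07528.

\bibitem{GK} S.~Gratz and C.~Korff, \emph{Ind-cluster algebras and infinite Grassmannians}, arXiv:2505.01228.

\bibitem{HJ} T.~Holm and P.~J{\o}rgensen, \emph{On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon}, Math. Z. \textbf{270} (2012), 277--295.

\bibitem{JKS} B.~T.~Jensen, A.~King, and X.~Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 185--212.

\bibitem{JS} B.~T.~Jensen and X.~Su, \emph{Auslander algebras, flag combinatorics and quantum flag varieties}, arXiv:2408.04753.

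\bibitem{JP} P.~J{\o}rgensen and Y.~Palu, \emph{A Caldero--Chapoton map for infinite clusters}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1125--1147.

\bibitem{LZ} B.~Leclerc and A.~Zelevinsky, \emph{Quasicommuting families of quantum Pl\"ucker coordinates}, Amer. Math. Soc. Transl. Ser. 2 \textbf{181} (1998), 85--108.

\bibitem{Ng} P.~Ng, \emph{A characterization of torsion theories in the cluster category of Dynkin type $A_\infty$}, arXiv:1005.4364.

\bibitem{OPS} S.~Oh, A.~Postnikov, and D.~E.~Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 721--754.

\bibitem{OS} S.~Oh and D.~E.~Speyer, \emph{Links in the complex of weakly separated collections}, J. Comb. \textbf{8} (2017); arXiv:1405.5191.

\bibitem{PY} C.~Paquette and E.~Y{\i}ld{\i}r{\i}m, \emph{Completions of discrete cluster categories of type $\mathbb{A}$}, Trans. London Math. Soc. \textbf{8} (2021), 35--64.

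\bibitem{Scott} J.~Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. (3) \textbf{92} (2006), 345--380.

\end{thebibliography}

\end{document}
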